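\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Exceptional Dehn fillings with distance 3 on large 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from five manifolds, a toroidal and a non-simple Dehn filling of a large simple $3$-manifold have distance at most two. We deduce that the magic manifold is the only hyperbolic $3$-manifold with at least three cusps which has exceptional slopes with distance three, or five exceptional slopes, on a cusp. This answers questions of Gordon and of Martelli and Petronio. We also obtain the sharp form of Fathi's theorem on Dehn twists for punctured surfaces.
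\end{abstract}

\maketitle

{\em Keywords}: Dehn filling; Toroidal; Magic manifold; Dehn twist.

\section{Introduction}

Let $M$ be a compact connected orientable $3$-manifold and $T$ a torus in $\partial M$. We write $M(\alpha)$ for the Dehn filling along a slope $\alpha$ on $T$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. A manifold without essential spheres, disks, annuli and tori is {\em simple}. A slope on a hyperbolic manifold is {\em exceptional} if its filling is not hyperbolic. Following Wu \cite{W2}, we call $M$ {\em large} if $H_2(M,\partial M-T)\cong H^1(M,T)$ is nonzero. This is automatic unless $\partial M$ consists of one or two tori.

For large simple manifolds the situation at distance four or more is understood. In particular, Gordon and Wu \cite[Theorem 22.3]{GW3} proved that only the Whitehead link exterior $W$ has two toroidal fillings that far apart. Distance three is realized by the {\em magic manifold} $N$, the exterior of the hyperbolic chain link with three components \cite{GW1}. Gordon \cite[Section 5]{G} asked for the largest distance on a manifold with $k\ge4$ cusps. Lee and Teragaito \cite{LT} showed that it is two for an annular and a toroidal filling, while for two toroidal fillings the results above leave the values two and three. Martelli and Petronio \cite[Section A.1]{MP} asked whether any manifold other than $N$ has at least three cusps and five exceptional slopes on one of them.

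In this paper we settle these questions by a classification at distance three. Besides $W$ and $N$, it involves three manifolds with two cusps, which are constructed in Section 7. The first, $N'$, is a mutant of $N$. The other two, $E_+$ and $E_-$, are obtained by drilling an arc which joins two boundary tori of $N$ and gluing the resulting punctured tori together.

\begin{theorem}\label{main1}
Let $M$ be a large simple $3$-manifold whose boundary consists of two or more tori. If $T$ carries exceptional slopes $\alpha,\beta$ with $\Delta(\alpha,\beta)\ge3$, then $M$ is one of $W$, $N$, $N'$, $E_+$, $E_-$. All five manifolds occur.
\end{theorem}

Most of the work goes into the next theorem, which puts no restriction on $\partial M-T$. For example, it applies to one-cusped manifolds with $b_1\ge2$.

\begin{theorem}\label{main2}
Let $M$ be a large simple $3$-manifold. Suppose that $M(\alpha)$ is toroidal or reducible, $M(\beta)$ is not simple, and $\Delta(\alpha,\beta)\ge3$. Then $M$ is one of $W$, $N$, $N'$, $E_+$, $E_-$.
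\end{theorem}

Slopes with pairwise distance at most two are distinct in the projective line over $\Z/3$, so there are at most four of them \cite{A}. Hence Theorem \ref{main1} gives the following.

\begin{corollary}\label{cusps}
Let $M\ne N$ be an orientable hyperbolic $3$-manifold of finite volume with at least three cusps. Then each cusp has at most four exceptional slopes, and any two of them have distance at most $2$.
\end{corollary}

By the examples in \cite{G}, distance two occurs for every number $k\ge 4$ of cusps.

Our other application concerns the right-handed Dehn twist $\tau_c$ about a curve $c$ whose orbit under a mapping class $f$ fills a surface. Fathi \cite{F} proved that $\tau_c^kf$ is pseudo-Anosov for all $k$ outside seven consecutive integers. Boyer, Gordon and Zhang \cite{BGZ} lowered seven to six.

\begin{corollary}\label{fathi}
Let $S$ be an orientable surface of finite type with $\chi(S)<0$, other than a torus with one or two punctures. Suppose that the curves $f^j(c)$ fill $S$.
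\begin{itemize}
\item[(1)] If $S$ has a puncture, then $\tau_c^kf$ is pseudo-Anosov for all $k$ outside three consecutive integers.
\item[(2)] If $S$ is closed, then $\tau_c^kf$ is irreducible for all $k$ outside three consecutive integers.
\end{itemize}
\end{corollary}

The number three in (1) is sharp in every genus. Indeed, if $c_1,\dots,c_{2g}$ is a chain on a once-punctured surface and $f=\tau_{c_1}\cdots\tau_{c_{2g}}$, then $\tau_{c_1}^{-1}f$ is reducible, while $f$ and $\tau_{c_1}f$ are periodic.

The plan of the proof comes from Kang's classification of reducible and toroidal fillings with distance three \cite{K}. One puts orientations on the intersection graphs, uses an index formula in the manner of Gordon and Luecke \cite{GL} to force a few special faces, and concludes from these faces that $M$ is a filling of a fixed manifold. Here the orientations come from largeness, through a tower of homomorphisms like that of Howie \cite{H}. The new step is to read the index formula as a bound on the perimeter of a region in $T$, and to compare this perimeter with the area. Recovering $M$ from a small $2$-complex is also the principle of \cite{GMM}.

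We do not treat closed small Seifert fibered fillings. For this reason Corollary \ref{fathi}(2) says nothing about irreducible periodic classes.

\section{The oriented intersection graphs}

In Sections 2--6 we assume the hypotheses of Theorem \ref{main2}. Put $\Delta=\Delta(\alpha,\beta)$, $\Gamma=\pi_1M$ and $\Lambda=\pi_1T$. By Thurston's theorem $\Gamma$ is a torsion-free Kleinian group.

Choose essential surfaces $\widehat F_1\subset M(\alpha)$ and $\widehat F_2\subset M(\beta)$ with $\chi\ge0$, the first one closed, taking spheres or disks whenever this is possible. Choose each to meet the attached solid torus in the least possible number $n_i\ge1$ of meridian disks. As usual, $F_i=\widehat F_i\cap M$ is incompressible, and an arc in $F_i$ which is homotopic into $T$ relative to its ends is boundary-parallel in $F_i$. The closedness of $\widehat F_1$ is needed only to ensure $\partial F_1\cap\partial F_2\subset T$, so from now on the two surfaces play symmetric roles.

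Write $T=\R^2/\Lambda$, where $\Lambda\subset\Z^2$ has index $\Delta$ and $\alpha=(\Delta,0)$, $\beta=(0,\Delta)$. Arrange that $\partial F_1$ lifts to the lines $y\in(\Z+\frac12)/n_1$, that $\partial F_2$ lifts to the lines $x\in(\Z+\frac12)/n_2$, and that no circle of $F_1\cap F_2$ bounds a disk in either surface. The arcs of $F_1\cap F_2$ are the edges of a graph $G_i\subset\widehat F_i$ whose vertices are the meridian disks.

Tile the plane by {\em cells} of size $\frac1{n_2}\times\frac1{n_1}$ centered at the crossings of these lines. Each cell of $T$ contains one end of one edge. The rows of $T$ are the vertices of $G_1$, and the columns are the vertices of $G_2$. A row or column is named by the coordinate of its center. We write $y^+$ and $y^-$ for the rows just above and below a level $y$ between two rows, and similarly for columns.

Sliding along an edge identifies the cells at its two ends and reverses the orientation of $T$. This gives the parity rule in the following form.

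{\em Every edge reverses exactly one of the horizontal and vertical directions.}

Two vertices of $G_1$ are {\em parallel} if a normal orientation of $F_1$ points up at both or down at both. An edge joins parallel vertices of $G_1$ exactly when it preserves the vertical direction. The same holds for $G_2$ and the horizontal direction. In particular no edge is a loop in both graphs, so no edge is homotopic into $T$. Thus a directed edge determines a double coset $\Lambda g\Lambda\ne\Lambda$.

\begin{lemma}\label{indic}
Let $\Gamma'\le\Gamma$ be finitely generated and properly contain $\Lambda$. Then some nonzero homomorphism $\Gamma'\to\R$ vanishes on $\Lambda$.
\end{lemma}
\begin{proof}
If $\Gamma'$ has finite index, restrict a nonzero element of $H^1(M,T)$. Otherwise $\Gamma'$ is non-elementary and has infinite covolume. The boundary of its compact core then contains a torus and a surface of genus at least two. Hence $b_1(\Gamma')\ge3>\operatorname{rank}\Lambda$.
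\end{proof}

Let $\mathcal E_0$ be the set of all edges. If $\mathcal E_j\ne\emptyset$, apply Lemma \ref{indic} to the group generated by $\Lambda$ and $\mathcal E_j$ to get $\varphi_j$, and put $\mathcal E_{j+1}=\{e\in\mathcal E_j:\varphi_j(e)=0\}$. This is a proper subset of $\mathcal E_j$. Direct each $e\in\mathcal E_j-\mathcal E_{j+1}$ so that $\varphi_j(e)>0$. Every cell is now a {\em tail} or a {\em head}.

Let $\mathcal E_J$ be the last nonempty set, and scale $\varphi_J$ so that its least value on $\mathcal E_J$ is $1$. The {\em height} of $e$ is $\varphi_J(e)$ if $e\in\mathcal E_J$, and $\infty$ otherwise. Edges of height $1$ are {\em short}.

\begin{lemma}\label{height}
Consider a disk in $F_i$ bounded by edges and arcs of $T$. Its boundary is not a directed cycle. If the boundary consists of two directed paths with a common start, then they have the same total height.
\end{lemma}
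\begin{proof}
Take the largest $j$ such that $\mathcal E_j$ contains all edges of the boundary. The signed sum of $\varphi_j$ around the boundary is zero, and not all its terms vanish. This gives the first statement. It also shows that either $j=J$ and the heights agree, or both paths contain an edge of infinite height.
\end{proof}

A corner of a face is a {\em source} if it lies between two tails, a {\em sink} if it lies between two heads, and a {\em switch} otherwise. Let $G\subset G_i$ be a subgraph having an edge at every vertex of $G_i$. Let $s(G)$ be its number of switches, and $t(f)$ the number of sources and sinks of a face $f$. There are twice as many corners as edges, so we have the index formula
\begin{equation}\label{index}
\chi(\widehat F_i)=n_i-\frac{s(G)}2+\sum_f\Big(\chi(f)-\frac{t(f)}2\Big).
\end{equation}
By Lemma \ref{height}, no term of the sum is positive.

\begin{lemma}\label{band}
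We have $\chi(\widehat F_i)=0$. After a reflection of the $x$-axis if necessary, $\sigma=(1,1)$ lies in $\Lambda$, and the tails and the heads are the cells in the $\Lambda$-translates of
\[
U=\{A(y)\le x\le B(y)\}\quad\text{and}\quad D=\{B(y)\le x\le A(y)+\Delta\}
\]
respectively. Here $A,B$ are nondecreasing step functions which increase by $1$ when $y$ does, and $B-A$ has mean $\Delta/2$. Consecutive rows of $U$ have a column in common, and so do consecutive rows of $D$.
\end{lemma}
\begin{proof}
The tails and the heads each cover area $\Delta/2>1$ in $T$. By \eqref{index}, $s(G_i)\le2n_i$. The frontier between the two regions therefore has vertical length $s(G_1)/n_1\le2$ and horizontal length $s(G_2)/n_2\le2$. Resolve it into disjoint simple closed curves.

A null-homotopic curve of horizontal length $2a$ and vertical length $2b$ bounds a disk of area at most $ab$. If all the curves were null-homotopic, their disks would have total area at most $1$. But the complement of these disks is connected, so the disks contain one of the two regions, a contradiction.

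Hence some curve is essential. The frontier is null-homologous, so there are two essential curves in the same class $\pm(a,b)$, and then $|a|,|b|\le1$. Since $\alpha$ and $\beta$ are primitive, $(1,0),(0,1)\notin\Lambda$. So we may assume $(a,b)=(1,1)$. The two curves use up all of the available length. Thus they are monotone staircases, there are no other curves, and equality in \eqref{index} gives $\chi(\widehat F_i)=0$.

Finally, on $(y,y+1)$ we have $A\ge A(y^+)$ and $B\le B(y^-)+1$. Taking means gives $B(y^-)-A(y^+)\ge\Delta/2-1>0$. The same argument applies to $D$.
\end{proof}

Each of $\{\sigma,\alpha\}$ and $\{\sigma,\beta\}$ is a basis of $\Lambda$. We write $\Lambda$ additively when it translates cells and multiplicatively in words, so that $\alpha\beta=\sigma^\Delta$.

\begin{lemma}\label{faces}
Suppose that $G\subset G_i$ has a head and a tail at every vertex of $G_i$. Then each face of $G$ is either a disk with one source and one sink, or an annulus with neither.
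\end{lemma}
\begin{proof}
We have $s(G)=2n_i$ by Lemma \ref{band}, so every term of the sum in \eqref{index} vanishes.
\end{proof}

The two directed paths from the source to the sink of a disk face are its {\em sides}. A boundary circuit of an annular face is a directed cycle, which we call a {\em rim}. A rim {\em carries} those ends of edges of $G_i-G$ which lie in its corners.

\section{Short edges and the region $P$}

Fix a short edge. After interchanging the two surfaces and the two axes, we may assume that it reverses the vertical direction. Lift its tail to $U$ and its head to $D$. The identification of these cells extends to a glide reflection $\rho$ of the plane. Changing the lift of the head by a multiple of $\sigma$ and moving the origin vertically, we arrange that
\[
\rho(x,y)=(x+\theta,-y),\qquad 0\le\theta<1 .
\]
Let $P$ be the union of the cells in $U\cap\rho^{-1}D$. Its row $y$ is
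\begin{equation}\label{row}
P_y=\big[\max\{A(y),B(-y)-\theta\},\ \min\{B(y),A(-y)+\Delta-\theta\}\big].
\end{equation}
This row contains a cell exactly when
\begin{equation}\label{nonempty}
B(y)-B(-y)>-\theta\quad\text{and}\quad A(y)-A(-y)<\Delta-\theta .
\end{equation}
Both left-hand sides are nondecreasing, so the rows of $P$ form an interval. Consecutive rows of $P$ have a column in common, by \eqref{row}, \eqref{nonempty} and the last statement of Lemma \ref{band}. Hence $P$ is connected through adjacent cells.

\begin{lemma}\label{class}
Each cell $p$ of $P$ is the tail of a short edge with head $\rho p$. The edges at adjacent cells of $P$ cobound a bigon of $G_1$ or $G_2$, and $P$ projects injectively to the cells of $T$.
\end{lemma}
\begin{proof}
Suppose that the first statement holds for $p$, with identification $\rho$, and let $p'\in P$ be adjacent to $p$. The corner between $p,p'$ is a source, and the corner between $\rho p,\rho p'$ is a sink of the same face. So one side of this face is a single short edge. By Lemma \ref{height} the other side is also a single short edge, running from $p'$ to $\rho p'$. Its identification agrees with $\rho$ in the direction of the bigon, and so in both directions by the parity rule. Connectedness gives the first two statements.

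If $p$ and $p+k\sigma$ both lie in $P$, then their heads $\rho p$ and $\rho p+k(1,-1)$ are cells of $D$ with the same image in $T$. They must differ by a multiple of $\sigma$, so $k=0$.
\end{proof}

Conversely, an edge which cobounds a bigon with an edge of $P$ belongs to $P$. So the regions $P$ obtained from different short edges give equal or disjoint sets of edges.

Both $\rho^{-1}D$ and $\rho U$ are invariant under $(1,-1)$. Translating them by $\sigma$ is therefore the same as translating by $(2,0)$ or by $(0,2)$. It follows that along any row or column, the translates $P+k\sigma$ occur in order of increasing $k$, from left to right or from bottom to top. The same is true of the translates $\rho P+k\sigma$.

Let $w$ and $h$ be the lengths of the projections of $P$ to the $x$-axis and the $y$-axis.

\begin{lemma}\label{rows}
The levels $y\in\frac12\Z$ lie between rows. If $\theta>0$, then $P$ meets every row in $(0,1)$. If also $\Delta\ge4$, then $h>1$.
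\end{lemma}
\begin{proof}
Since $\rho$ preserves the tiling, each such level is a boundary or a center of a row. If $y=\frac12$ or $y=1$ were a center, it would satisfy \eqref{nonempty}. As $y\equiv-y\pmod 1$, this would give a loop of $G_1$ which reverses the vertical direction, and that is impossible. If $\theta>0$, then \eqref{nonempty} holds on $(0,1)$, and on $(0,\frac32)$ when $\Delta\ge4$.
\end{proof}

For a connected union of cells $P_0\subset P$, let $G_i(P_0)$ be the subgraph formed by its edges. Choose a spanning tree for the adjacency graph of $P_0$. Let $X_0$ be the union of $T$, the edges of $P_0$, and the bigons of this tree. A regular neighborhood of $X_0$ is $T\times I$ with one $1$-handle, and $\pi_1X_0=\Lambda*\langle g\rangle$. We choose $g$ so that, in the universal cover, the edge which leaves the base plane at $p\in P_0$ ends at $g\cdot\rho p$.

We read a directed path as follows. Whenever it leaves from $P+\mu$, with $\mu\in\Lambda$, we write $\mu g$ and continue from $\rho P$. Suppose that the sides of a face read $h_1$ and $h_2$, and that the second side ends in $\rho P+\mu$ as seen from the end of the first. Then the face imposes the relation $h_2=h_1\mu$.

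We shall meet the following quotients of $\Lambda*\langle g\rangle$, where $s,v$ is some basis of $\Lambda$:
\[
\Pi_1:\ g^2vgs=sgvg^2,\qquad \Pi_2:\ gvgvg=sg^3s,\qquad \Pi_3:\ gvg=sgs^{-1}gs .
\]
Two more groups $\Pi_\pm$ are defined in Section 5. A {\em model of type} $\Pi$ is a $2$-complex $X$ with $X_0\subset X\subset M$ and $(\pi_1X,\pi_1T)\cong(\Pi,\Lambda)$, whose regular neighborhood is bounded by tori. The combinatorial part of the paper proves the following.

\begin{proposition}\label{model}
$M$ contains a model of type $\Pi_1$, $\Pi_2$, $\Pi_3$, $\Pi_+$ or $\Pi_-$.
\end{proposition}

This follows from Lemmas \ref{tall}, \ref{wide}, \ref{zero} and \ref{last}. For the first three types, the neighborhood will always be that of $X_0$ with one $2$-handle, after cancelling any further edge against a trigon. The attaching curve is essential on a surface of genus two, so the condition on the boundary holds.

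\section{A tall or a wide region}

\begin{lemma}\label{tall}
If $h>1$, then $M$ contains a model of type $\Pi_1$.
\end{lemma}
\begin{proof}
Let $P_0$ consist of the rows of $P$ from some row $y$ to the row $y+1$. By Lemma \ref{rows} there is a row $y'\equiv-y\pmod1$ strictly between them. Compose $\rho$ with a multiple of $\sigma$ so that it interchanges the levels $y$ and $y'$. From left to right, these two levels meet
\begin{align*}
y&:\quad P_0-\sigma,\ \ P_0,\ \ \rho P_0,\ \ P_0+\alpha-\sigma;\\
y'&:\quad P_0,\ \ \rho P_0,\ \ \rho P_0+\sigma,\ \ P_0+\alpha .
\end{align*}
By Lemma \ref{faces}, the source between $P_0-\sigma$ and $P_0$ belongs to a disk face of $G_1(P_0)$. Put $s=\sigma^{-1}$ and $v=\alpha\sigma^{-1}$, and recall that $\rho$ preserves left and right. One side of the face runs along the rows $y,y',y+1$ of $P_0$ and reads $g\cdot g\cdot vg$. The other runs along the rows $y+1,y',y$, reads $sg\cdot vg\cdot g$, and ends in $\rho P_0-\sigma$. Adding this disk to $X_0$ gives the relation of $\Pi_1$.
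\end{proof}

Write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lemma}\label{wide}
If $w>1+\min\{\|\theta\|,\|2\theta\|\}$, then $M$ contains a model of type $\Pi_2$ or $\Pi_3$.
\end{lemma}
\begin{proof}
Put $s=\sigma$ and $v=\sigma\beta^{-1}$. Recall that $\rho$ interchanges top and bottom.

First suppose $w>1+\|\theta\|$. Compose $\rho$ with a multiple of $\sigma$ so that $|\theta|=\|\theta\|$. Let $P_0$ be the part of $P$ over an interval of length $\min\{w,2\}$. For some $x$, it meets all the columns $x$, $x+1$, $x+\theta$, $x+\theta+1$. From bottom to top, the column $x+\theta$ meets
\[
P_0-\beta,\quad \rho P_0-\sigma,\quad \rho P_0,\quad P_0-\sigma,\quad P_0 .
\]
Consider the disk face of $G_2(P_0)$ whose source lies between $P_0-\sigma$ and $P_0$ in column $x$. One side runs along the bottoms of the columns $x$, $x+\theta+1$ and reads $g\cdot s^{-1}g$. The other runs along the tops of the columns $x+1$, $x+\theta$, reads $s^{-1}g\cdot vg$, and ends in $\rho P_0+\sigma$. This gives $\Pi_3$.

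Now suppose $1+\|2\theta\|<w\le1+\|\theta\|$, with $0\le\theta<1$. Then $\frac13<\theta<\frac23$ and $\|2\theta\|=|2\theta-1|$. So for some $x$, the region $P$ meets the columns $x$, $x+1$, $x+2\theta-1$, $x+2\theta$. It meets $x+\theta$ but not $x+\theta\pm1$. Take the face of $G_2(P)$ with its source in column $x$ as before. One side runs along the bottoms of $x$, $x+\theta$, $x+2\theta$ and reads $g^3$. The other runs along the tops of $x+1$, $x+\theta$, $x+2\theta-1$, reads $s^{-1}g\cdot vg\cdot vg$, and ends in $\rho P+\sigma$. This gives $\Pi_2$.
\end{proof}

\begin{lemma}\label{parallel}
If $w>1$, then all vertices of $G_2$ are parallel.
\end{lemma}
\begin{proof}
The edges of $G_2(P)$ run from the vertex $x$ to the parallel vertex $x+\theta$, so it is enough to show that this graph is connected. Take a vertex represented by at least two columns of $P$, and let $C$ be its component. A rim in $C$ would visit every vertex of $C$, running always along bottoms of columns or always along tops. In the first case it leaves our vertex along the rightmost of its columns, and in the second case along the leftmost. By the order of the translates of $\rho P$, it then arrives at a sink, which is absurd. So every face adjacent to $C$ is a disk, and $C$ is the whole graph.
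\end{proof}

In the next two sections we may assume that, for every short edge,
\begin{equation}\label{small}
h\le1\qquad\text{and}\qquad w\le1+\min\{\|\theta\|,\|2\theta\|\}.
\end{equation}

\section{The case $\theta=0$}

In this section we assume $\theta=0$.

\begin{lemma}\label{square}
We have $\Delta=3$. After a horizontal translation, $P=[0,1]\times[a_0,a_0+1]$ with $0\le a_0\le\frac12$. No rim of $G_2(P)$ carries both a head and a tail.
\end{lemma}
\begin{proof}
Write the column $x$ of $U$ as $[a(x),b(x)+\Delta/2]$. The functions $a,b$ are nondecreasing, increase by $1$ when $x$ does, and have the same mean over any period. Also $|a-b|<\Delta/2$. The column of $P$ is $[\,|a|,\ \Delta/2-|b|\,]$, and it contains a cell exactly when $|a+b|<\Delta/2$.

Since $a+b$ increases by $2$ over a period and $\Delta>2$, we have $w\ge1$. By \eqref{small} we may assume that $P$ lies exactly over $(0,1)$. For $x$ in this interval the columns $x\pm1$ miss $P$, so $|a+b|\le2-\Delta/2$. Hence a column in which $ab\ge0$ has length at least $\Delta-2$.

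Let $\mu$ be the common mean of $a$ and $b$ on $(0,1)$. We treat $\mu\ge0$, the other case being symmetric. In the last column $a,b\ge0$. Since $h\le1$, we get $\Delta=3$, and this column is $[a_0,a_0+1]$ with $0\le a_0\le\frac12$. Every column is contained in this interval, so $|a|$ and $|b|$ take their least values in the last column.

Each column of $P$ is a family of loops of $G_2$, with a top rim and a bottom rim. The top rim carries $2|b|n_1$ ends, which are tails if $b>0$ and heads if $b<0$. The bottom rim carries $2|a|n_1$ ends, which are tails if $a<0$ and heads if $a>0$. This proves the last statement.

If $\mu=0$, then $a,b\le0$ in the first column, so it too has length $1$. Monotonicity shows that $|a|$ and $|b|$ are constant. If $\mu>0$, then $a$ and $b$ never vanish, and the annular faces pair the rims carrying tails with the rims carrying heads. So $a$ and $b$ are positive in equally many columns. By monotonicity $ab>0$ everywhere, and every column has length $1$.
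\end{proof}

The part of $T$ outside $P$ and $\rho P$ consists of the rectangles
\[
R=[-1,0]\times[a_0,1-a_0],\qquad R'=[0,1]\times[-a_0,a_0],
\]
one of which may be degenerate. Each rim of $G_1(P)$ carries exactly one row of $R$ or of $R'$, and each rim of $G_2(P)$ carries at most one column. The two rims through a cell of $R$ point down and to the right. Based at that cell, they represent
\[
\lambda=\sigma^{-1}g\sigma\beta^{-1}\qquad\text{and}\qquad\gamma=g\sigma^{-1}g\alpha\sigma^{-1}.
\]
The two rims through a cell of $R'$ point up and to the left, and represent
\[
\lambda'=g\qquad\text{and}\qquad\gamma'=\sigma^{-1}g\alpha\sigma^{-2}g\sigma^{-1}.
\]
We define
\[
\Pi_\pm=\langle\,\Lambda,g,t\mid t\lambda't^{-1}=\lambda^{\pm1},\ t\gamma't^{-1}=\gamma^{\mp1}\,\rangle .
\]

\begin{lemma}\label{zero}
If $\theta=0$, then $M$ contains a model of type $\Pi_1$, $\Pi_+$ or $\Pi_-$.
\end{lemma}
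\begin{proof}
The tails have area $\frac32$, so there is an edge $Q$ not in $P$. By Lemma \ref{square} it spans an annular face $A_2$ of $G_2(P)$. Let $A_1$ be the annular face of $G_1(P)$ which contains it. If $Q$ also spans $A_1$, then the parity rule shows that exactly one of $A_1,A_2$ has oppositely directed rims.

Suppose that $Q$ has one end in $R$ and one in $R'$. Then it spans both annuli. Any edge in $A_1\cap A_2$ has an end in the same row and column of $R$ as $Q$, so $A_1\cap A_2=Q$. Put $X=X_0\cup A_1\cup A_2$, with $P_0=P$. If $t$ denotes $Q$ traversed from $R$ to $R'$, then $\pi_1X=\Pi_+$ or $\Pi_-$. A neighborhood of $X$ arises from that of $X_0$ by attaching the product of a once-punctured torus with an interval along its two ends. So its boundary consists of two tori.

Suppose that both ends of $Q$ lie in $R$. The elements $\lambda,\gamma$ have positive height, so they are nontrivial in $\Gamma$. No nontrivial element of $\Gamma$ is conjugate to its inverse. Hence the rims of $A_2$ are directed alike, and $Q$ does not span $A_1$. Thus $Q$ cuts off a trigon from $A_1$, whose other two edges form a rim, and $Q$ represents $\gamma^{\pm1}$. As before, the trigon meets $A_2$ only in $Q$. Adding both to $X_0$ imposes the single relation $[\lambda,\gamma]=1$. If both ends of $Q$ lie in $R'$, we get $[\lambda',\gamma']=1$ in the same way.

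Since $\gamma=\sigma\lambda(\beta\sigma^{-1})\lambda\sigma$ and $\gamma'=\sigma^{-1}\lambda'(\alpha\sigma^{-2})\lambda'\sigma^{-1}$, each of these relations has the form $[z,szuzs]=1$ for a basis $s,u$ of $\Lambda$. Taking $zs$ as the new generator $g$ and putting $v=s^{-1}u$ turns it into the relation of $\Pi_1$.
\end{proof}

\section{The case $\theta>0$}

We may now assume that $\theta>0$ for every short edge. By Lemma \ref{rows} and \eqref{small}, $\Delta=3$ and the rows of $P$ are exactly those in $(0,1)$. So \eqref{nonempty} fails at $0^-$ and at $1^+$. This says that at the level $0$ the function $B$ jumps by at least $\theta$ and the function $A$ by at least $1-\theta$. Therefore
\begin{equation}\label{osc}
A(1^-)-A(0^+)\le\theta,\qquad B(1^-)-B(0^+)\le1-\theta .
\end{equation}
Rotating the plane by $\pi$ and renormalizing $\rho$ replaces $\theta$ by $1-\theta$, so we assume $\theta\ge\frac12$. For $0<y<1$ put
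\[
m(y)=B(1-y)-A(y).
\]
This function is nonincreasing, has mean $\frac32$, and varies by at most $1$. Formula \eqref{row} becomes
\begin{equation}\label{row2}
P_y=\big[\max\{A(y),B(1-y)-1-\theta\},\ \min\{B(y),A(1-y)+2-\theta\}\big].
\end{equation}

For each row $y$ in $(0,1)$, a rim of $G_1(P)$ runs along the left end of $P_y$ and the right end of $P_{1-y}$. These are all the rims. By \eqref{row2}, the numbers of ends in its two corners are $n_2$ times the following, where $m=m(y)$ and $r_+=\max\{r,0\}$.
\[
\begin{array}{l|cc}
 &\text{tails}&\text{heads}\\ \hline
\text{left of }P_y&(m-1-\theta)_+&(2-\theta-m)_+\\
\text{right of }P_{1-y}&(m-2+\theta)_+&(1+\theta-m)_+
\end{array}
\]

\begin{lemma}\label{unique}
Every short edge belongs to $P$. Consequently, a side of height $2$ which contains an edge not in $P$ consists of that edge alone.
\end{lemma}
\begin{proof}
The area of the tails outside $P$ is half the integral of the sum of the four entries. This equals
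\[
\int_0^1\max\{|m-\tfrac32|,\ \theta-\tfrac12\}\,dy\le\int_0^1\frac{1+(m-\frac32)^2}{2}\,dy\le\frac58 ,
\]
because $m$ has variance at most $\frac14$. So $P$ has area at least $\frac78$. The same bound holds for the region of any other short edge. The tails have total area $\frac32$, so there is no room for two such regions.
\end{proof}

\begin{lemma}\label{shape}
After a horizontal translation, we have $B(y)=1+\theta$ and $P_y=[1-\theta,1+\theta]$ for $0<y<\frac12$, and $B(y)=2$ for $\frac12<y<1$. Moreover
\[
P_{1^-}=[\theta-\epsilon,\ 2-\theta+\epsilon],\qquad\text{where }\epsilon=A(0^+)\in[0,2\theta-1].
\]
\end{lemma}
\begin{proof}
Suppose that $2-\theta<m(y)<1+\theta$ for some $y$. Then the first corner in the table is empty, while the second contains both tails and heads. So the face of $G_1$ with its source at the right end of $P_{1-y}$ has a side made of two short edges, and its sink is at the same vertex. By Lemma \ref{unique} its other side is a loop, which joins non-parallel vertices of $G_2$. On the other hand, $P_y$ begins at $A(y)$ and $P_{1-y}$ ends at $A(y)+2-\theta$. Thus $w>1$, contradicting Lemma \ref{parallel}.

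Hence each rim carries either $(2m-3)n_2$ tails and no heads, or $(3-2m)n_2$ heads and no tails. The annular faces pair the rims of these two kinds, with equal numbers of ends. Since $m$ is monotone, we get $m(y)+m(1-y)=3$. In particular $m\ge1+\theta$ on $(0,\frac12)$ and $m\le2-\theta$ on $(\frac12,1)$.

For $y<\frac12$, \eqref{row2} now gives
\[
P_y=[B(1-y)-1-\theta,\ B(y)],\qquad P_{1-y}=[A(1-y),\ A(y)+2-\theta].
\]
By \eqref{osc} the first interval has length at least $2\theta$, and by \eqref{small} we have $w\le2\theta$. So $w=2\theta$ and $B(1-y)-B(y)=1-\theta$ for all $y<\frac12$. This determines $B$ and $P_y$ as stated. It follows that $A(y)+A(1-y)=\theta$, which gives the formula for $P_{1^-}$. Finally $\epsilon\ge0$ by \eqref{osc}, and $\epsilon\le2\theta-1$ because $P$ lies over $[1-\theta,1+\theta]$.
\end{proof}

\begin{lemma}\label{last}
In this case $M$ contains a model of type $\Pi_2$.
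\end{lemma}
\begin{proof}
Put $v=\sigma\beta^{-1}=\alpha\sigma^{-2}$, which is the vector $(1,-2)$. We find two trigons of $G_2$ and a quadrilateral of $G_1$.

The cells $p_1=((1-\theta)^+,0^+)$ and $p_2=(1^+,0^+)$ lie in $P$, and $p_2$ is directly above $\rho p_1$. Directly below $p_1+\sigma$ is the tail $q=((2-\theta)^+,1^-)$. Directly above $\rho p_2$ is the head $q'=((1+\theta)^+,0^+)$. So the edges at $p_1,p_2$ form one side of a face of $G_2$. The head $q'$ does not belong to an edge of $P$, since the row $0^+$ of $\rho P+\sigma$ begins at $1+2\theta-\epsilon>1+\theta$. By Lemma \ref{unique} the other side is a single edge $Q$ from $q$ to $q'$. It represents
\[
t=\sigma g^2 .
\]
In particular $q\notin P$, and so $\epsilon=0$.

Now $p_3=(1^+,1^-)$ and $p_4=(\theta^+,1^-)$ lie in $P$, and $p_4+v$ is directly below $\rho p_3$. Directly above $p_3-\sigma$ is the tail $r=(0^+,0^+)$, which is not in $P$. Directly below $\rho p_4$ is the head $r'=((2\theta)^+,(-1)^-)$. As before we obtain a trigon, whose third edge $Q'$ runs from $r$ to $r'$ and represents
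\[
t'=\sigma^{-1}gvg .
\]
The first trigon lies above $q$ and below $q'$, and the second lies below $r$ and above $r'$. So $Q$ and $Q'$ reverse the vertical direction and preserve the horizontal one.

Finally let $p_5$ and $p_6$ be the last cells of $P_{1^-}$ and $P_{0^+}$. The right-hand neighbors of $p_5$, $\rho p_5$, $p_6$, $\rho p_6$ are $q$, $r+\alpha-\sigma$, $q'$, $r'+\sigma$ respectively. Hence $G_1$ has a face with one side formed by the edge at $p_5$ followed by $Q'$, and the other by $Q$ followed by the edge at $p_6$. Its relation is $g\alpha\sigma^{-1}t'=tg\sigma$. Add $Q$, $Q'$ and the three faces to $X_0$, with $P_0=P$. Eliminating $t$ and $t'$ leaves $gvgvg=\sigma g^3\sigma$.
\end{proof}

This completes the proof of Proposition \ref{model}.

\section{A Dehn filling description of $M$}

Let $Y$ be a regular neighborhood of a model in $M$. Since $M$ is simple, each torus of $\partial Y-T$ cuts off, on the side away from $Y$, either a collar of a component of $\partial M$, a solid torus, or a knot exterior contained in a ball. In particular $\pi_1Y\to\pi_1M$ is onto.

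\begin{lemma}\label{fill}
Suppose that $H^1(Y,T)\cong\Z$, and that a generator is nonzero on each torus of $\partial Y-T$ and is dual to a surface $\Sigma$ of genus one disjoint from $T$. Then $M$ is obtained from $Y$ by filling a proper subset, possibly empty, of these tori along the slopes of $\partial\Sigma$.
\end{lemma}
\begin{proof}
A nonzero class in $H^1(M,T)$ restricts to a nonzero multiple of the generator. So none of the tori lies in a ball, and every filling slope is the slope of $\partial\Sigma$. If all were filled, $M$ would contain a non-separating torus.
\end{proof}

We shall use the following consequence of geometrization and Mostow--Prasad rigidity. If a compact orientable $3$-manifold bounded by tori has the fundamental group of a cusped hyperbolic manifold of finite volume, then the isomorphism is induced by a homeomorphism. So it remains to recognize the five groups. Abelianizing the presentations shows that $b_1(\Pi_1)=3$ and that the other four have $b_1=2$.

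For a mapping class $f$ of a surface $S$ with $\chi(S)<0$ and an essential curve $c$, let $M(f,c)$ be the exterior of $c$ in a fiber of the mapping torus of $f$. It is large with respect to the torus $T$ around $c$. The mapping tori of $\tau_c^kf$ and $\tau_c^{l}f$ are fillings of $T$ with distance $|k-l|$. The next lemma is due to Long and Morton \cite{LM}; we include the argument in order to allow punctures.

\begin{lemma}\label{LM}
If the curves $f^j(c)$ fill $S$, then $M(f,c)$ is hyperbolic.
\end{lemma}
\begin{proof}
The manifold is irreducible because $c$ is not null-homotopic. It is not Seifert fibered, since it contains an essential surface with $\chi<0$ which misses $T$.

Cut it along the fiber through $c$. We get $S\times I$ with an annulus of $T$ marked on each end. An incompressible torus $Z$ in minimal position is cut into annuli, each of which either joins the two ends or is parallel to a marked annulus. If none joins the two ends, $Z$ is parallel to $T$. Otherwise consider a maximal chain of annuli of the first kind. It either closes up or runs from $c$ to $c$. In both cases it gives a finite $f$-orbit of curves which can be made disjoint from $c$. These curves must be peripheral, so $Z$ is boundary-parallel.
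\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We go through the types in Proposition \ref{model}.

\smallskip
{\em Type $\Pi_3$.} Put $a=s$ and $b=g^{-1}$, and eliminate $v$. We obtain
\[
\langle\, a,b\mid [a,\ bab^{-1}a^{-1}b^{-1}ab]=1\,\rangle ,
\]
the two-bridge presentation of the Whitehead link group. So $Y=W$. Each component of this link bounds a genus one surface missing the other, so $M=W$ by Lemma \ref{fill}.

\smallskip
{\em Type $\Pi_1$.} Any three-cusped manifold satisfying the hypotheses of Theorem \ref{main2} has $b_1\ge3$, so its model has type $\Pi_1$. The neighborhood of that model has at most three boundary tori, so it is the whole manifold up to collars. The magic manifold is such a manifold \cite{GW1}. Hence $\Pi_1=\pi_1N$, and $N$ is the only such manifold.

Let $c_1,c_2,c_3$ be a chain filling the twice-punctured torus, let $\tau_i=\tau_{c_i}$, and put $\delta=\tau_1\tau_2\tau_3$. Then $\delta c_1=c_2$ and $\delta c_2=c_3$, so $M(\delta,c_1)$ is hyperbolic, with three cusps. The class $\tau_1^{-1}\delta=\tau_2\tau_3$ is reducible. By the braid relations $\tau_1^2\delta$ is conjugate to $\tau_2\tau_3\tau_1\tau_2\tau_1$, which interchanges $c_1$ and $c_3$. So $M(\delta,c_1)$ has toroidal fillings with distance three, and it is $N$.

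The symmetries of $N$ permute its cusps transitively, so Lemma \ref{fill} applies with $\Sigma$ the twice-punctured torus. At most one cusp is filled, and only one slope on it can give a large manifold. Each cusp of $N$ has a filling equal to $W$ \cite{MP}, which is large. Hence $M=N$ or $M=W$.

\smallskip
{\em Types $\Pi_\pm$.} Take $\Lambda=\langle(1,1),(3,0)\rangle$, $P=[0,1]\times[\frac14,\frac54]$ and $\rho(x,y)=(x,-y)$. Shrink $P$ slightly. Let $H$ be obtained from $T\times I$ by attaching the $1$-handle $P\times I$ to $T\times\{1\}$ along $P$ and $\rho P$.

The circle $x=\frac12$ in $T$, multiplied by $I$ and continued across the handle, gives a once-punctured annulus in $H$. Its puncture has slope $\beta$, and its other boundary curves are $\lambda$ and $\lambda'$. The circles $y=\frac12$ and $y=0$ similarly give once-punctured M\"obius bands with punctures of slope $\alpha$, bounded by $\gamma$ and $\gamma'$. On the genus two component of $\partial H$, the curve $\lambda$ meets $\gamma$ once, $\lambda'$ meets $\gamma'$ once, and there are no other intersections. So the neighborhoods $\Sigma$ of $\lambda\cup\gamma$ and $\Sigma'$ of $\lambda'\cup\gamma'$ are once-punctured tori, separated by an annulus with core $\kappa$.

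Define $E_\pm$ by gluing $\Sigma'$ to $\Sigma$ with $\lambda'\mapsto\lambda^{\pm1}$ and $\gamma'\mapsto\gamma^{\mp1}$. This manifold is orientable, is bounded by two tori, and has group $\Pi_\pm$. The filling $E_\pm(\alpha)$ contains a Klein bottle, and $E_\pm(\beta)$ contains a Klein bottle or a non-separating torus. So neither filling is hyperbolic.

We check that $E_\pm$ is hyperbolic. Attaching a $2$-handle to $H$ along $\kappa=[\lambda,\gamma]$ gives the group $\Pi_1$, as in Lemma \ref{zero}. So $H$ is the exterior of an arc $\eta$ joining two boundary tori of $N$. In particular $\Sigma$ and $\Sigma'$ are incompressible, and $E_\pm$ is irreducible. Consider an incompressible annulus in $H$ with boundary in $\Sigma\cup\Sigma'$. Since $\partial N$ is incompressible, its boundary curves are both essential in $\partial N$ or both parallel to $\kappa$.

In the first case it is boundary-parallel in $N$. The parallelism meets only one boundary torus, so it misses $\eta$, and the annulus is parallel into $\Sigma$ or $\Sigma'$. In the second case it caps off to a sphere bounding a ball in $N$, so it cuts off a knot exterior with meridian $\kappa$. Since $H$ is atoroidal and $\kappa$ is essential in $H$, this is a solid torus, and the annulus is parallel to the annulus around $\kappa$. It follows that $E_\pm$ is atoroidal. Its group contains $\Z^2*\Z$, so it is not Seifert fibered and is therefore hyperbolic.

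The presentations give $H_1(E_+,T)=\Z\oplus\Z/4$ and $H_1(E_-,T)=\Z\oplus\Z/2$, and $H^1(E_\pm,T)$ is generated by the dual of $\Sigma$. By Lemma \ref{fill}, a model of type $\Pi_\pm$ forces $M=E_\pm$.

\smallskip
{\em Type $\Pi_2$.} Let $\iota$ be the hyperelliptic involution of the twice-punctured torus. It preserves each $c_i$, commutes with each $\tau_i$, and interchanges the punctures. Define $N'=M(\iota\delta,c_1)$. This is hyperbolic with two cusps, and it has toroidal fillings with distance three for the same reason as $M(\delta,c_1)$. Since $(\iota\delta)^2=\delta^2$, it shares a double cover with $N$. So it has the volume of $N$ and is not $W$. Also $H_1(N',T)=\Z$, because the $c_i$ generate the homology of the fiber. So it is not $E_\pm$.

By the cases already treated, the model in $N'$ has type $\Pi_2$. Its neighborhood has at most two boundary tori, so it is $N'$ up to collars. Thus $\Pi_2=\pi_1N'$. By Lemma \ref{fill}, a model of this type forces $M=N'$.
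\end{proof}

\section{Seifert fibered fillings and Dehn twists}

To deduce Theorem \ref{main1} we must exclude a pair of atoroidal Seifert fibered fillings. We begin with the corresponding statement for surfaces.

\begin{lemma}\label{periodic}
Let $c$ be an essential non-peripheral curve on a punctured surface $S$, and let $\Delta\ge3$. Then $f$ and $f'=\tau_c^\Delta f$ cannot both be periodic with quotient a once-punctured sphere with two cone points.
\end{lemma}
\begin{proof}
Suppose they are, and let $n$ be the order of $f$. An arc joining the cone points lifts to a spine of $S$. This spine has one orbit of $n$ edges and two orbits of vertices, of sizes $d_1,d_2<n$. So on $H_1(S)$,
\[
\det(1-zf)=\frac{(1-z)(1-z^n)}{(1-z^{d_1})(1-z^{d_2})}.
\]
The same formula holds for $f'$ with numbers $n',d_1',d_2'$. Since $f$ and $f'$ agree on homology modulo $\Delta$,
\[
(1-z^n)(1-z^{d_1'})(1-z^{d_2'})\equiv(1-z^{n'})(1-z^{d_1})(1-z^{d_2})\pmod\Delta .
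\]
Cancel common factors. If any factors remain, the least remaining exponent occurs on one side only, with multiplicity divisible by $\Delta$. Then nothing was cancelled and this exponent is $n$ or $n'$, contrary to $d_1<n$ and $d_1'<n'$. So the two determinants are equal. The transvection formula
\[
\det(1-zf')=\det(1-zf)\Big(1\pm\Delta\sum_{j\ge1}\langle c,f^jc\rangle z^j\Big)
\]
now shows that all the algebraic intersection numbers $\langle c,f^jc\rangle$ vanish.

Let $\overline S$ be the closed surface obtained by filling in the punctures. The classes $f^jc$ span an isotropic $f$-invariant subspace of $H_1(\overline S;\mathbb C)$ which is closed under conjugation. The eigenvalues of $f$ are simple roots of unity, so each eigenline pairs nontrivially with its conjugate. Hence this subspace is zero, and $c$ separates $\overline S$. On the other hand, $f^{nn'}=f'^{\,nn'}=1$ gives
\begin{equation}\label{positive}
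\tau_c^\Delta\,\tau_{fc}^\Delta\cdots\tau_{f^{nn'-1}c}^\Delta=1 .
\end{equation}

If $c$ is essential in $\overline S$, this contradicts Smith's theorem \cite[Theorem 6.2]{S} that a nonempty product of right-handed twists about essential separating curves on a closed surface is nontrivial.

Suppose that $c$ bounds a disk in $\overline S$ and that $\overline S$ has positive genus. Keep two punctures $x,y$ in this disk and forget the others. Each twist in \eqref{positive} becomes either trivial or the push of $y$ along a peripheral loop about $x$, always in the same sense. The first twist is of the second kind. By the Birman exact sequence, the product of the $\Delta$th powers of these loops is trivial in $\pi_1(\overline S-x,y)$. But its lift to the universal cover of $\overline S$ has nonzero total winding number about the lifts of $x$.

Finally suppose that $\overline S$ is a sphere. Keep two punctures on each side of $c$. The nontrivial twists become pushes of one puncture along peripheral loops about the other three, all in the same sense. Since $\Delta\ge3$, the orbifold $S^2(\Delta,\Delta,\Delta)$ is covered by a plane. The $\Delta$th power of each loop lifts to a loop around one lifted cone point, and winding numbers give the same contradiction.
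\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The slopes $0$ and $4$ are exceptional for $W$, and the other four manifolds were shown to occur in Section 7.

By Theorem \ref{main2} we may assume that $M(\alpha)$ and $M(\beta)$ are irreducible and atoroidal. Each is then Seifert fibered, over a disk with at most two cone points, an annulus with at most one, or a pair of pants with none. On a simple manifold, a boundary-reducible filling has distance at most $1$ from another such filling \cite{W1}, and at most $2$ from an annular filling \cite{GW2}. So a solid torus and a Seifert fibered space with boundary cannot occur with distance three or more.

Suppose that $M$ has at least three cusps. Fill all but one of the tori of $\partial M-T$ along slopes with distance one from the fiber of $M(\alpha)$. Take these slopes long enough that the resulting manifold is hyperbolic and that none is a fiber of $M(\beta)$. The $\alpha$-filling of this manifold is a solid torus and its $\beta$-filling is Seifert fibered, a contradiction.

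So $M$ has two cusps, and both fillings are Seifert fibered over a disk with exactly two cone points. A primitive class $\varphi\in H^1(M,T)$ extends to a fibration class on each, with periodic monodromy and with fibers $S_\alpha$, $S_\beta$. The torus $T$ lifts to the infinite cyclic cover of $M$, and $\alpha,\beta$ generate the same subgroup of $H_1(T;\Z/\Delta)$. Hence $H_1(S_\alpha;\Z/\Delta)\cong H_1(S_\beta;\Z/\Delta)$, and $\chi(S_\alpha)=\chi(S_\beta)$.

Let $S\subset M$ be a norm-minimizing surface dual to $\varphi$ and disjoint from $T$. As $M$ is simple, we may assume that all its components have $\chi<0$. By Gabai \cite[Corollary 2.4]{Ga}, $S$ stays norm-minimizing in all fillings of $T$ but at most one. It is therefore norm-minimizing in one of our two fillings, and so in both. Thus $S$ is a fiber of both, and a surgery with distance $\Delta$ on a knot in $S\times I$ gives back the product.

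Ni \cite[Theorem 1.1]{N} proved that a knot with a nontrivial product surgery has a projection to $S$ with at most one crossing. If a crossing is needed, the slope is the blackboard framing, which has distance one from the meridian. Otherwise the slope is $1/k$ with respect to that framing. So our knot is a curve $c\subset S$, essential and non-peripheral because $M$ is simple, and the two monodromies differ by $\tau_c^{\pm\Delta}$. This contradicts Lemma \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fathi}]
By Lemma \ref{LM}, $M=M(f,c)$ is large and simple. Suppose that the conclusion fails for two exponents which differ by at least three.

If $S$ is closed, we get two toroidal fillings with distance at least three on a manifold with one cusp. This contradicts Theorem \ref{main2}.

If $S$ has a puncture, then $M$ is one of the five manifolds of Theorem \ref{main1}. By Section 7, $H^1(M,T)\cong\Z$ is generated by the dual of a genus one surface with at most two boundary circles. The fiber $S$ represents the same class. So $S$ has at most two punctures and $-\chi(S)\le2$. Hence $S$ is a torus with one or two punctures, which was excluded.
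\end{proof}

\end{document}
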